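# W-type operators on Hall–Littlewood functions: a formula for every parameter, and a classification of the short formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Yang computed the action of the W-type operators $P^{(k)}_m(\rho)$ on Hall–Littlewood functions for $\rho=0$ (Schur functions) and $\rho=-1$ (Schur Q-functions). We compute it for every $\rho$, directly in the partition basis, using a factorized formula for the matrix elements of Jing's vertex operators. For every $\rho\ne1$ we also determine all operators that have a formula of the short Liu–Yang kind. For $\rho=0,-1$ these form the algebra generated by the $P^{(k)}_m(\rho)$. At the other roots of unity they are generated by Heisenberg and Virasoro operators. In all remaining cases they are generated by Heisenberg operators and the grading operator.

## 1. Introduction

### 1.1 Notation

Let $\Lambda=\mathbb C[t_1,t_2,\dots]$ and $\partial_n=\partial/\partial t_n$. The *weight* of $t_n$ is $n$, and *degree* means ordinary polynomial degree. Write $[x]_k=x(x-1)\cdots(x-k+1)$. For $\rho\in\mathbb C$ and $k\ge1$, put
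$$J(z)=\sum_{n\ge1}\big((1-\rho^n)nt_nz^{n-1}+\partial_nz^{-n-1}\big),\qquad \sum_{m\in\mathbb Z}P^{(k)}_m(\rho)z^{-m-k}=\ :(\partial_z+J(z))^{k-1}J(z):.$$
Normal ordering places the $\partial_n$ on the right. Set
$$q(z)=\sum_nq_nz^n=\exp\sum_{n\ge1}(1-\rho^n)t_nz^n,\qquad T(z)=\exp\sum_{n\ge1}\frac{z^{-n}}n\partial_n .$$
Jing's vertex operators [J] are
$$B(z)=\sum_nB_nz^n=q(z)T(z)^{-1},\qquad B^*(z)=\sum_nB^*_nz^{-n}=q(z)^{-1}T(z).$$
The Hall–Littlewood function indexed by $\lambda\in\mathbb Z^l$ is $H_\lambda=B_{\lambda_1}\cdots B_{\lambda_l}1$.

We write $\epsilon_i$ for the unit vectors and $\|\gamma\|=\sum|\gamma_i|$. For a partition $\lambda$, the conjugate is $\lambda'$, and $m_j(\lambda)=\lambda'_j-\lambda'_{j+1}$.

### 1.2 Previous results

The two main theorems of Liu and Yang [LY1] hold for all $k\ge1$, $m\in\mathbb Z$ and $\lambda\in\mathbb Z^l$. For $\rho=0$,
$$P^{(k)}_mH_\lambda=\sum_{i=1}^lk[\lambda_i-m-i]_{k-1}H_{\lambda-m\epsilon_i}+\delta_{m,0}[-l]_kH_\lambda+\sum_{n=1}^{-m}(-1)^{m-n}k[n-l-1]_{k-1}H_{(\lambda,n,1^{-m-n})}.\tag{1}$$
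For $\rho=-1$, put $h_k(n)=k!\,(-1)^{k-1}2^{-k}\sum_{j=0}^{k-1}(-2)^j\binom nj$. Then
$$P^{(k)}_mH_\lambda=2\sum_{i=1}^l\big(h_k(\lambda_i-m)-(-1)^mh_k(-\lambda_i)\big)H_{\lambda-m\epsilon_i}+\delta_{m<0}\sum_{a=0}^{-m}(-1)^{m-a}h_k(a)H_{(\lambda,a,-m-a)}.\tag{2}$$
They also express $P^{(k)}_m(\rho)$ through vertex operators for all $\rho\neq1$. They evaluate that expression only for $\rho=0,-1$, and leave general Hall–Littlewood functions open.

For other values of $\rho$, the best results I know are in [LY2]. That paper gives the action of $t_n$ and $\partial_n$ for all $\rho$, and the action of Virasoro operators at roots of unity. Some of the Virasoro formulas were proposed by Mironov and Morozov [MM], who suggested treating the higher W-operators similarly.

The expansion of $B_nH_\lambda$ in the partition basis is classically computed by recursive straightening. Jing and Liu [JL] write the result as a sum over sequences of straightening moves.

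### 1.3 The action for every $\rho$

For $a\in\mathbb Z$ and $i\ge0$, put
$$(a)_i=\prod_{j=0}^{i-1}(\rho^{a-j}-1),\qquad {a\brack i}=\frac{(a)_i}{(i)_i},$$
and let ${a\brack i}=0$ for $i<0$. For $a,d,e\ge0$, define
$$w(a;d,e)=\sum_{n=0}^{\min(d,e)}\rho^{\,n(a-d+n)+\binom n2}{d-1\brack d-n}{e\brack n}(a)_{d-n},$$
$$w^*(a;d,e)=(-1)^{d+e}\sum_{n=0}^{\min(d,e)}\rho^{\,n(a-e+n)+\binom n2}{d-1\brack d-n}{e\brack n}(a)_{e-n}.$$
Both are defined to be $0$ if $d<0$ or $e<0$. They lie in $\mathbb Z[\rho]$, because $(a)_i=0$ for $i>a\geq0$.

For partitions $\lambda,\mu$, put $d_j=1+\lambda'_j-\mu'_j$ and $d_j^*=1+\mu'_j-\lambda'_j$, and define
$$\beta(\lambda,\mu)=\prod_{j\ge1}w\big(m_j(\lambda);d_j,d_{j+1}\big),\qquad \beta^*(\lambda,\mu)=\prod_{j\ge1}w^*\big(m_j(\lambda);d^*_j,d^*_{j+1}\big).$$
The factors with $j>\max(\lambda_1,\mu_1)$ equal $1$.

**Theorem 1.** For every $\rho\in\mathbb C$, $n\in\mathbb Z$ and partition $\lambda$,
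$$B_nH_\lambda=\sum_{\mu\,\vdash\,|\lambda|+n}\beta(\lambda,\mu)H_\mu,\qquad B^*_nH_\lambda=\sum_{\mu\,\vdash\,|\lambda|-n}\beta^*(\lambda,\mu)H_\mu .$$

Next define
$$g_k(b)=k\sum_{j=0}^{b-1}\rho^j[b-1-j]_{k-1}\quad(b\ge0),\qquad g_k(b)=k\sum_{j=0}^{-b-1}\rho^j[b+j]_{k-1}\quad(b<0).$$

**Theorem 2.** For every $\rho\in\mathbb C$, $k\ge1$, $m\in\mathbb Z$ and partition $\lambda$,
$$P^{(k)}_m(\rho)H_\lambda=\sum_{\mu\,\vdash\,|\lambda|-m}A_{\lambda\mu}H_\mu,$$
where, with $\nu$ running over partitions,
$$A_{\lambda\mu}=\sum_{|\nu|<|\mu|}g_k(|\mu|-|\nu|)\,\beta^*(\lambda,\nu)\beta(\nu,\mu)\;-\sum_{|\nu|<|\lambda|}g_k(|\nu|-|\lambda|)\,\beta(\lambda,\nu)\beta^*(\nu,\mu).$$

This formula is finite and needs no straightening. Arbitrary labels $\lambda\in\mathbb Z^l$ reduce to partitions by Theorem 1.

### 1.4 Classification of the short formulas

Theorem 2 is longer than (1) and (2). Our second main result determines exactly when a formula like those exists.

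Let $\rho\ne1$. Put $\mathcal N=\{n\ge1:\rho^n\ne1\}$ and $\Lambda_\rho=\mathbb C[t_n:n\in\mathcal N]$. The nonzero $H_\lambda$ indexed by partitions form a basis of $\Lambda_\rho$ (see §2). Let $D$ be a linear operator on $\Lambda_\rho$.

- $D$ has a **shift formula** if there is a constant $C$ such that, for every $l\geq0$,
$$DH_\lambda=\sum_{\|\gamma\|+|\nu|\le C}c_{\gamma,\nu}(\lambda)\,H_{(\lambda+\gamma,\nu)}\qquad\text{for all }\lambda\in\mathbb Z^l.\tag{3}$$
Here $\gamma\in\mathbb Z^l$, $\nu$ is a partition, and the $c_{\gamma,\nu}$ are polynomials of degree at most $C$, which may depend on $l$.
- $D$ has **finite range** if $\|\lambda-\mu\|$ is bounded over all pairs of basis elements such that $H_\mu$ occurs in $DH_\lambda$. Nothing is assumed about the coefficients.
- $D$ has **spin at most $s$** if $D=\sum_\alpha f_\alpha(t)\partial^\alpha$, a possibly infinite sum, with $f_\alpha\in\Lambda_\rho$ and $\deg f_\alpha+|\alpha|\le s$.

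Formulas (1) and (2) and the formulas of [LY2] are shift formulas. The operator $P^{(k)}_m$ has spin at most $k$. Put
$$L_m=\sum_{n,\,n+m\in\mathcal N}nt_n\partial_{n+m}.$$

**Theorem 3.** Let $\rho\ne1$. The following conditions on a linear operator $D$ on $\Lambda_\rho$ are equivalent.

(a) $D$ has a shift formula.

(b) $D$ has finite spin and finite range.

(c) $D$ lies in the unital algebra $\mathcal W_\rho$ generated by

- all the $P^{(k)}_m(\rho)$, if $\rho\in\{0,-1\}$;
- the $t_n,\partial_n$ with $n\in\mathcal N$ and the $L_m$ with $\rho^m=1$, if $\rho\notin\{0,-1\}$.

Thus (1), (2) and [LY2] account for all shift formulas.

**Corollary 4.** Let $\rho\notin\{0,1,-1\}$ and $m\in\mathbb Z$.

1. For $k\ge2$, the operator $P^{(k)}_m(\rho)$ has infinite range and no shift formula.
2. Let $\bar J(z)=\sum_{n\in\mathcal N}(nt_nz^{n-1}+\partial_nz^{-n-1})$. For $k\ge3$, the same holds for the coefficient of $z^{-m-k}$ in $:\bar J(z)^k:$. It still holds after adding finitely many homogeneous operators of spin less than $k$.
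3. An operator of finite spin that is diagonal in the basis $H_\lambda$ is a polynomial in $L_0$.

At roots of unity of order at least $3$, part 2 shows that the Virasoro formulas do not extend to higher W-operators such as the cubic one in [MM]. Part 3 shows that the cut-and-join operators diagonalized by Schur functions and Q-functions have no finite-spin analogue for other $\rho\neq1$.

**Sources of ideas.** Formulas that factor over columns are known for specializations of skew Hall–Littlewood functions; see [VP] and the work of Kirillov and Borodin–Petrov cited there. I guessed the weights $w$ from the Hall algebra of vector bundles on $\mathbb P^1$ (Kapranov; see [BK]), but the proof does not use it. The iterated commutators in §6 follow the "ad-condition" idea of Duistermaat and Grünbaum [DG]. The substitution $(v,\rho v,\dots,\rho^{r-1}v)$ in §5 is a wheel condition, as in [FJMM].

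## 2. Standard facts

The following are in [M, Ch. III, §§2, 4, 5] and [J].

**Basis and duality.** For a partition $\lambda$, $H_\lambda$ is Macdonald's $Q_\lambda=b_\lambda P_\lambda$, where $b_\lambda=\prod_j\prod_{i=1}^{m_j(\lambda)}(1-\rho^i)$. The $P_\lambda$ form a basis of $\Lambda$ for every $\rho$. For indeterminate $\rho$ there is a scalar product with $\langle H_\lambda,H_\mu\rangle=\delta_{\lambda\mu}b_\lambda$, for which $B_n^*$ is adjoint to $B_n$.

Call $\lambda$ *regular* if $b_\lambda\ne0$. The $H_\lambda$ with $\lambda$ regular are linearly independent and lie in $\Lambda_\rho$. They form a basis of it by counting dimensions, using Glaisher's theorem when $\rho$ is a root of unity.

**Pieri rules.** We have
$$T(z)H_\lambda=\sum_\nu\varphi_{\lambda/\nu}z^{|\nu|-|\lambda|}H_\nu,\qquad q(z)H_\lambda=\sum_\mu\psi_{\mu/\lambda}z^{|\mu|-|\lambda|}H_\mu.\tag{4}$$

- $\varphi_{\lambda/\nu}$ vanishes unless every $x_j=\lambda'_j-\nu'_j$ lies in $\{0,1\}$. In that case it is the product of $1-\rho^{m_j(\lambda)}$ over the $j$ with $(x_j,x_{j+1})=(1,0)$.
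- $\psi_{\mu/\lambda}$ vanishes unless every $d_j=1+\lambda'_j-\mu'_j$ lies in $\{0,1\}$. In that case it is the product of $1-\rho^{m_j(\lambda)}$ over the $j$ with $(d_j,d_{j+1})=(1,0)$.

**Straightening.** If $a<b$, then $B_aB_b$ is a linear combination of products $B_{a'}B_{b'}$ with $a'+b'=a+b$ and $b\ge a'\ge b'\ge a$. Also $B_n1=\delta_{n,0}$ for $n\le0$.

**Generating series.** Let $u=(u_1,\dots,u_l)$ and $p_n(u)=\sum_iu_i^n$. In the domain $\Lambda_\rho((u_1))\cdots((u_l))$,
$$H(u):=\sum_{\lambda\in\mathbb Z^l}H_\lambda u^\lambda=\Delta\,\Phi,\qquad \Delta=\prod_{i<j}\frac{u_i-u_j}{u_i-\rho u_j},\qquad\Phi=\prod_iq(u_i).$$
Moreover,
$$\partial_nH(u)=(1-\rho^n)p_n(u)H(u),\qquad B(u_1)\cdots B(u_l)f=H(u)\,f\big|_{t_n\mapsto t_n-p_{-n}(u)/n}.\tag{5}$$
These identities follow from
$$T(z)q(y)=\frac{1-\rho y/z}{1-y/z}\,q(y)T(z).\tag{6}$$

## 3. Proof of Theorem 1

Both sides are polynomial in $\rho$, so we take $\rho$ to be an indeterminate. For $a,d,e\ge0$, set
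$$\kappa(a;d,e)=w(a;d,e)+(1-\rho^a)\,w(a-1;d-1,e),$$
where the second term is zero if $a=0$.

**Lemma 5.**

(i) If $e\ge1$, then $\kappa(a;d,e)=w(a+1;d,e-1)+w(a;d-1,e-1)$.

(ii) If $d\ge2$ and $e\le1$, then $\kappa(a;d,e)=0$.

(iii) $\kappa(a;0,e)=\kappa(a;1,1)=1$ and $\kappa(a;1,0)=1-\rho^a$.

*Proof.* We have $w(a;0,e)=1$ and $w(a;1,e)=\rho^a{e\brack1}$. This gives (iii) and the case $d=0$ of (i).

Let $d\ge1$. We use Pascal's rule ${c\brack i}=\rho^i{c-1\brack i}+{c-1\brack i-1}$, which holds for every integer $c$. Since $(1-\rho^a)(a-1)_{i-1}=-(a)_i$,
$$\begin{aligned}\kappa(a;d,e)&=\sum_{i+n=d}\rho^{n(a-i)+\binom n2}(a)_i\left({d-1\brack i}-{d-2\brack i-1}\right){e\brack n}\\&=\sum_{i+n=d}\rho^{n(a-i)+\binom n2+i}(a)_i{d-2\brack i}{e\brack n}.\end{aligned}\tag{7}$$
If $d\ge2$, only terms with $n\ge2$ survive. This proves (ii).

For (i), apply Pascal's rule to ${e\brack n}$ in (7). Both sides of (i) then become combinations of the quantities $\rho^{n(a+1-i)+\binom n2}{e-1\brack n}$ with $i+n=d$. For $i=0$ both coefficients are $1$. For $i\ge1$ their equality reads
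$$\rho^i(a)_i{d-2\brack i}+\rho^{a+d-i}(a)_{i-1}{d-2\brack i-1}=(a+1)_i{d-1\brack i}+(a)_{i-1}{d-2\brack i-1}.$$
After rearranging, this is $(a)_{i-1}{d-2\brack i-1}/(\rho^i-1)$ times the identity
$$\rho^i(\rho^{a-i+1}-1)(\rho^{d-1-i}-1)+(\rho^{a+d-i}-1)(\rho^i-1)=(\rho^{a+1}-1)(\rho^{d-1}-1),$$
which is checked by expanding. ∎

Since $T(z)$ is invertible, $B(z)$ is determined by $B(z)T(z)=q(z)$. By (4), the first formula of Theorem 1 is therefore equivalent to
$$\sum_\nu\varphi_{\lambda/\nu}\,\beta(\nu,\mu)=\psi_{\mu/\lambda}.\tag{8}$$

Put $a_j=m_j(\lambda)$ and $d_j=1+\lambda'_j-\mu'_j$. If some $d_j<0$, both sides vanish, so assume all $d_j\ge0$. Let $N=\max(\lambda_1,\mu_1)$. Encode $\nu$ by $x_j=\lambda'_j-\nu'_j\in\{0,1\}$, with $x_{N+1}=0$. Then $m_j(\nu)=a_j-x_j+x_{j+1}$, and the left side of (8) is
$$\sum_{x_1,\dots,x_N\in\{0,1\}}\ \prod_{j=1}^N(1-\rho^{a_j})^{x_j(1-x_{j+1})}\;w(a_j-x_j+x_{j+1};\,d_j-x_j,\,d_{j+1}-x_{j+1}).$$
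A sequence that does not define a partition has $a_j=0$ and $(x_j,x_{j+1})=(1,0)$ for some $j$, so it contributes zero.

Sum over $x_1$, then over $x_2$, and so on. At step $j$:

- If $x_{j+1}=0$, the sum over $x_j$ of the $j$-th factor is $\kappa(a_j;d_j,d_{j+1})$ by definition.
- If $x_{j+1}=1$ and $d_{j+1}\ge1$, it has the same value by Lemma 5(i).
- If $x_{j+1}=1$ and $d_{j+1}=0$, its value is irrelevant, because the next factor vanishes.

Hence the left side of (8) equals $\prod_j\kappa(a_j;d_j,d_{j+1})$. If some $d_j\ge2$, the last such $j$ gives a zero factor by (ii). Otherwise the product is $\psi_{\mu/\lambda}$ by (iii). This proves (8).

By adjointness, the coefficient of $H_\mu$ in $B_n^*H_\lambda$ is $\beta(\mu,\lambda)\,b_\lambda/b_\mu$. Fix $j$ and put $a=m_j(\mu)$, $b=m_j(\lambda)$, $d=d_j^*$ and $e=d^*_{j+1}$. Then $a-d=b-e$. The $j$-th factor of $b_\lambda/b_\mu$ is $(-1)^{d+e}(b)_b/(a)_a$.

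For $0\le i\le\min(d,e)$, put $c=a-d+i=b-e+i$. Then
$$\frac{(b)_b}{(a)_a}(a)_{d-i}=(b)_{e-i},$$
because both sides equal $(b)_b/(c)_c$ if $c\ge0$ and both vanish if $c<0$. So the $j$-th factor of $\beta(\mu,\lambda)b_\lambda/b_\mu$ is $w^*(b;d,e)$. This proves the second formula. ∎

**Example.** For $\lambda=(5,2)$ and $\mu=(4,2,2)$, we have $(d_j)=(0,0,1,1,2,1,\dots)$. Thus $\beta(\lambda,\mu)=w(0;1,2)\,w(1;2,1)=\rho^2-1$. The full expansion is
$$B_1H_{(5,2)}=\rho^2H_{(5,2,1)}+(\rho^2-1)H_{(4,2,2)}+(\rho^2-\rho)H_{(3,3,2)},$$
which agrees with the straightening computation in [JL, §3].

## 4. Proof of Theorem 2

We prove the operator identity
$$P^{(k)}_m(\rho)=\sum_{b>0}g_k(b)\,B_bB^*_{b+m}-\sum_{b<0}g_k(b)\,B^*_{b+m}B_b.\tag{9}$$
A polynomial of weight $N$ is killed by $B^*_a$ for $a>N$ and by $B_b$ for $b<-N$. Hence these sums, and those below, are finite on each polynomial.

Let
$$V(z,y)=\ :B^*(z)B(y):\ =\sum_{a,b}V_{a,b}z^{-a}y^b .$$
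The exponent of $B(y)$ has derivative $J(y)$. Induction on $k$ therefore gives $\sum_mP^{(k)}_mz^{-m-k}=\partial_y^kV(z,y)|_{y=z}$, as in [LY1, Lemma 2.1]. Thus
$$P^{(k)}_m=\sum_{b\ne0}[b]_kV_{b+m,b}.$$
By (6),
$$V(z,y)=\frac{1-z/y}{1-\rho z/y}\,B(y)B^*(z)=\frac{1-y/z}{1-\rho y/z}\,B^*(z)B(y),$$
where the fractions are expanded in $z/y$ and $y/z$ respectively. Taking coefficients gives two expansions:
$$V_{a,b}=\sum_{j\ge0}\rho^j\big(B_{b+j}B^*_{a+j}-B_{b+j+1}B^*_{a+j+1}\big)=\sum_{j\ge0}\rho^j\big(B^*_{a-j}B_{b-j}-B^*_{a-j-1}B_{b-j-1}\big).$$

Use the first for $b>0$ and the second for $b<0$. Recall that $[0]_k=0$ and $[x+1]_k-[x]_k=k[x]_{k-1}$. For $c>0$, the coefficient of $B_cB^*_{c+m}$ is
$$\sum_{j=0}^{c-1}\rho^j\big([c-j]_k-[c-j-1]_k\big)=g_k(c).$$
For $c<0$, the coefficient of $B^*_{c+m}B_c$ is
$$\sum_{j=0}^{-c-1}\rho^j\big([c+j]_k-[c+j+1]_k\big)=-g_k(c).$$
This proves (9). Applying Theorem 1 to each factor proves Theorem 2. ∎

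**The cases $\rho=0,-1$.** At $\rho=0$, (9) is the bilinear expression from which [LY1] derives (1).

At $\rho=-1$, both $g_k$ and $h_k$ satisfy $f(b)+f(b+1)=k[b]_{k-1}$. Hence $g_k(b)=h_k(b)-(-1)^bh_k(0)$. On $\Lambda_{-1}$ one has $B_n^*=(-1)^nB_{-n}$ and $B_aB_b+B_bB_a=2(-1)^a\delta_{a,-b}$. So (9) gives
$$[P^{(k)}_m,B_n]=2\big(h_k(n-m)-(-1)^mh_k(-n)\big)B_{n-m},$$
which is the relation behind (2).

**Example.** Theorem 2 gives
$$P^{(2)}_0H_{(2)}=2(1-\rho)\big((2+\rho+\rho^2)H_{(2)}-\rho H_{(1,1)}\big).$$
This can be checked directly from $P^{(2)}_0=2\sum_n(1-\rho^n)nt_n\partial_n$.

## 5. Proof of Theorem 3: (a) ⇔ (c)

From now on $\rho\ne1$ is a complex number, so $\mathcal N$ is infinite. We attach a principal symbol to each shift formula and determine which symbols occur.

### 5.1 Symbols

Let $\theta_i=u_i\,\partial/\partial u_i$. Condition (a) is equivalent to the existence of identities
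$$DH(u)=\mathcal D_lH(u)\qquad(l\ge0).\tag{10}$$
Here $\mathcal D_l$ is a finite sum of terms $f\,u^\gamma\theta^\alpha$ with $f\in\Lambda_\rho$. The weight of $f$, $\|\gamma\|$ and $|\alpha|$ are bounded by a constant $C$ independent of $l$.

To pass from (3) to (10), multiply by $u^\lambda$, sum over $\lambda$, and use (5). For the converse, use the inverse relation
$$fH(u)=B(u_1)\cdots B(u_l)\,\big(f|_{t_n\mapsto t_n+p_{-n}(u)/n}\big).$$

Let $\mathcal S^K$ be the space of such $D$ for which every $\mathcal D_l$ has order at most $K$, and let $\mathcal S^{-1}=0$. For $D\in\mathcal S^K$, let $\sigma_l(u;\xi)$ be the order-$K$ part of $\mathcal D_l$, with $\theta_i$ replaced by a commuting variable $\xi_i$.

Call $t_n$ *high* if $n>C$. Put
$$\eta(v)=\sum_{n>C}(1-\rho^n)nt_nv^n,\qquad G_l(u)=H^{-1}DH=\Phi^{-1}D\Phi\in\Lambda_\rho[[u]].$$
The series $\theta_i\log H$ has degree one in the high variables, with linear part $\eta(u_i)$. By induction, $H^{-1}\theta^\alpha H$ has degree $|\alpha|$ in them, with top part $\prod_i\eta(u_i)^{\alpha_i}$. Therefore
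$$\big(\text{part of }G_l\text{ of degree }K\text{ in the high variables}\big)=\sigma_l\big(u;\eta(u_1),\dots,\eta(u_l)\big).\tag{11}$$

**Lemma 6.** For every $C$, the series $\eta(u_1),\dots,\eta(u_l)$ are algebraically independent over $\mathbb C[t_n:n\in\mathcal N,\ n\le C]\otimes\mathbb C(u)$. Consequently, a differential operator in $u$ with coefficients in $\Lambda_\rho\otimes\mathbb C(u)$ that kills $H$ or $\Phi$ is zero.

*Proof.* Let $Q(\eta)=0$ be a nontrivial relation of least degree. Applying $\partial_n$, for $n\in\mathcal N$ with $n>C$, gives $\sum_iu_i^n(\partial_{\xi_i}Q)(\eta)=0$.

For distinct $n_1,\dots,n_l$ we have $\det(u_i^{n_j})\ne0$. Hence every $(\partial_{\xi_i}Q)(\eta)$ vanishes. By minimality $Q$ is independent of $\xi$, so $Q=0$, a contradiction.

For the last assertion, choose $C$ so large that the coefficients contain no high variable, and take the part of top degree in the high variables. ∎

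In particular, $\mathcal D_l$ and $\sigma_l$ are determined by $D$. Let
$$\Sigma=\{(m,0):m\ge1\}\cup\{(m,k):m\in\mathbb Z,\ k\ge1\},\qquad M_{m,k}=\sum_{i=1}^lu_i^m\xi_i^k .$$

**Lemma 7.** There is a unique polynomial $F_D$ over $\Lambda_\rho$ in the variables $M_{m,k}$, $(m,k)\in\Sigma$, such that $\sigma_l=F_D$ for every $l$.

*Proof.* The series $G_l$ is symmetric. By (11) and Lemma 6, $\sigma_l$ is symmetric in the pairs $(u_i,\xi_i)$.

Next, $G_{l+1}(u,v)=G_l(u)+O(v)$. We have $\eta(v)=O(v^{C+1})$, and all exponents of $v$ in $\sigma_{l+1}$ are at least $-C$. So (11) and Lemma 6 give
$$\sigma_{l+1}(u,v;\xi,0)=\sigma_l(u;\xi)+O(v).$$
Thus in each monomial of $\sigma_l$, every nontrivial factor $u_i^m\xi_i^k$ has $(m,k)\in\Sigma$. Also, the coefficient of a given monomial does not depend on $l$. By the uniform bounds, $\sigma_l$ is a fixed finite combination of orbit sums of such monomials.

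The set $\Sigma$ is closed under addition. A product of $j$ of the $M_{m,k}$ is a positive multiple of the corresponding orbit sum with $j$ nontrivial factors, plus orbit sums with fewer factors. This triangularity proves existence. It also shows that a polynomial relation among the $M_{m,k}$ holding for all $l$ is trivial. ∎

We call $F_D$ the *symbol* of $D\in\mathcal S^K$. It is homogeneous of degree $K$ when $M_{m,k}$ is given degree $k$. It vanishes exactly when $D\in\mathcal S^{K-1}$.

### 5.2 Restrictions on symbols

Call $(m,k)\in\Sigma$ *allowed* in the following cases:

- $k=0$ and $m\in\mathcal N$;
- $k\ge1$ and $\rho=0$;
- $k\ge1$, $\rho=-1$ and $m+k$ is odd;
- $k=1$, $\rho\notin\{0,-1\}$ and $\rho^m=1$.

**Lemma 8.** The symbol $F=F_D$ involves only allowed variables.

*Proof.* For $\rho=0$ there is nothing to prove.

*Step 1: suppose $\rho\notin\{0,-1\}$.* The operator $\widetilde{\mathcal D}=\Delta^{-1}\mathcal D_l\Delta$ satisfies $\widetilde{\mathcal D}\Phi=D\Phi$. By Lemma 6 it is invariant under $u_1\leftrightarrow u_2$.

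Its coefficients can have poles only on the hyperplanes $u_i=0$, $u_i=u_j$, and $u_i=\rho u_j$ with $i<j$. Since $\rho\ne0,\pm1$, the hyperplane $u_2=\rho u_1$ is not in this list. By symmetry there is no pole on $u_1=\rho u_2$ either.

The order-$(K-1)$ part of $\widetilde{\mathcal D}-\mathcal D_l$ is $\sum_i(\theta_i\log\Delta)\,\partial_{\xi_i}\sigma_l$. Its residue on $u_1=\rho u_2$ must vanish, so $(\partial_{\xi_1}-\partial_{\xi_2})\sigma_l=0$ there. By the chain rule,
$$\sum_{m\in\mathbb Z,\ k\ge1}k\,u_2^m\big(\rho^m\xi_1^{k-1}-\xi_2^{k-1}\big)\frac{\partial F}{\partial M_{m,k}}=0\qquad\text{on }u_1=\rho u_2 .$$
This holds for all $l\geq2$. Because of the variables with indices $3,\dots,l$, the $M_{m,k}$ may be treated as indeterminates independent of $u_2,\xi_1,\xi_2$.

The prefactors have distinct bidegrees in $u_2$ and $\xi$. Hence, for $k\geq1$, $\partial F/\partial M_{m,k}=0$ unless $k=1$ and $\rho^m=1$. If $\rho$ is not a root of unity, this finishes the proof.

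*Step 2: suppose $\rho$ has finite order $r\ge2$.* Then $\prod_{j=0}^{r-1}q(\rho^jv)=1$, so
$$G_{l+r}(u,v,\rho v,\dots,\rho^{r-1}v)=G_l(u).$$
By (11), $F(M+\tau)=F(M)$, where $M$ is evaluated at $\xi_i=\eta(u_i)$ and
$$\tau_{m,k}=\sum_{j=0}^{r-1}(\rho^jv)^m\eta(\rho^jv)^k .$$

For each variable occurring in $F$, we have $\tau_{m,k}=0$ if $(m,k)$ is allowed, and $\tau_{m,k}=rv^m\eta(v)^k$ otherwise. For $r=2$ this follows from $\eta(-v)=-\eta(v)$. For $r\ge3$ it follows from Step 1 and $\sum_j\eta(\rho^jv)=0$.

By Lemmas 6 and 7, we may treat $\zeta=\eta(v)$ and the $M_{m,k}$ as indeterminates. Iterating gives $F(M+N\tau)=F(M)$ for all integers $N\ge0$. The term linear in $N$ gives
$$\sum_{(m,k)\text{ not allowed}}v^m\zeta^k\,\frac{\partial F}{\partial M_{m,k}}=0 .$$
So each of these derivatives vanishes. ∎

### 5.3 Products and generators

**Lemma 9.** If $D\in\mathcal S^K$ and $D'\in\mathcal S^{K'}$, then $DD'\in\mathcal S^{K+K'}$. If $F_D$ involves no $M_{m,0}$, then $F_{DD'}=F_DF_{D'}$.

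*Proof.* First let $D'$ be multiplication by $q_n$. With $R=\prod_i\frac{1-v/u_i}{1-\rho v/u_i}$ we have $H(u,v)=R\,q(v)H(u)$. Hence
$$Dq_nH(u)=[v^n]\ R^{-1}\mathcal D_{l+1}\big(R\,q(v)H(u)\big),$$
where $[v^n]$ denotes the coefficient of $v^n$. Only the coefficients of $v^j$ with $j\le n+C$ in $R^{\pm1}$ and $q(v)$ contribute. So the right side has the form (10), with order at most $K$ and bounds independent of $l$.

Its order-$K$ part is $[v^n]\,q(v)\sigma_{l+1}(u,v;\xi,0)$. This equals $q_n\sigma_l$ if $F_D$ involves no $M_{m,0}$. Since the $q_n$ generate $\Lambda_\rho$, the lemma holds whenever $D'$ is multiplication by an element of $\Lambda_\rho$.

In general, write $\mathcal D'_l=\sum_ff\,\mathcal D'_{l,f}$. Here $f$ runs over a fixed finite set of monomials in the $t_n$, and $\mathcal D'_{l,f}$ does not involve the $t_n$. Then $DD'H=\sum_f\mathcal D'_{l,f}\,(Df)H$, and both claims follow. ∎

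The generators of $\mathcal W_\rho$ have shift formulas, with the following symbols.

- Multiplication by $f$ lies in $\mathcal S^0$ and has symbol $f$.
- By (5), $\partial_{n_1}\cdots\partial_{n_j}$ lies in $\mathcal S^0$ and has symbol $\prod_i(1-\rho^{n_i})M_{n_i,0}$.
- For $\rho=0$ and $k\ge1$, (1) shows that $P^{(k+1)}_m\in\mathcal S^k$, with symbol $(k+1)M_{m,k}$.
- For $\rho=-1$ and $k\ge1$, the leading term of $h_{k+1}(n)$ is $\frac{k+1}2n^k$. So (2) shows that $P^{(k+1)}_m\in\mathcal S^k$, with symbol $(k+1)(1-(-1)^{m+k})M_{m,k}$.
- For $\rho\neq0$ and $\rho^m=1$, the operator $L_m$ lies in $\mathcal S^1$ and has symbol $M_{m,1}$.

The last item is contained in [LY2]. To check it directly, note that (5) gives
$$L_mH=\Big(\sum_iu_i^m\theta_i-\sum_iu_i^m(\theta_i\log\Delta)-\sum_{n=1}^{-m}(1-\rho^n)nt_n\,p_{n+m}(u)\Big)H .$$
The middle sum equals
$$\sum_{i<j}\left(\frac{u_i^{m+1}-u_j^{m+1}}{u_i-u_j}-\frac{u_i^{m+1}-\rho u_j^{m+1}}{u_i-\rho u_j}\right).$$
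Because $\rho^{m+1}=\rho$, this is a Laurent polynomial whose exponent vectors have norm $|m|$.

Lemma 9 now gives (c) ⇒ (a).

Conversely, let $D\in\mathcal S^K$. By Lemma 8, $F_D$ involves only allowed variables. By Lemma 9, each of its terms is the symbol of a product
$$f\,X_1\cdots X_i\,\partial_{n_1}\cdots\partial_{n_j}\in\mathcal W_\rho,$$
where the $X$'s are generators from the last three items of the list. Subtracting these products from $D$ leaves an element of $\mathcal S^{K-1}$. Induction on $K$ proves (a) ⇒ (c).

## 6. Proof of Theorem 3: equivalence with (b)

### 6.1 (a) and (c) imply (b)

The generators of $\mathcal W_\rho$ have finite spin. By the Leibniz rule, so do their products.

To bound the range, let $\lambda$ be a partition, padded with zeros. Every label on the right of (3) is within distance $C$ of $\lambda$ in the norm $\|\cdot\|$.

A straightening move replaces adjacent entries $(a,b)$, with $a<b$, by a point of the segment from $(a,b)$ to $(b,a)$. Since $\lambda_i\ge\lambda_{i+1}$,
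$$|b-\lambda_i|+|a-\lambda_{i+1}|\le|a-\lambda_i|+|b-\lambda_{i+1}|.$$
By convexity, the move does not increase the distance to $\lambda$. Each move strictly decreases $\sum_ii\alpha_i$ for the label $\alpha$, so the process terminates. Hence $D$ has finite range.

### 6.2 (b) implies (a)

Let $D$ have spin at most $s$ and range at most $C$. It has finitely many components homogeneous in weight, and each satisfies the same bounds. So assume $D$ is homogeneous. The case $l=0$ of (3) is clear, so fix $l\ge1$.

We say that a statement holds for *deep* $\lambda\in\mathbb Z^l$ if it holds whenever $\lambda_1-\lambda_2,\dots,\lambda_{l-1}-\lambda_l,\lambda_l$ are all sufficiently large. Given finitely many pairs $(\gamma,\nu)$ with $\nu$ regular, the $H_{(\lambda+\gamma,\nu)}$ are distinct basis elements for deep $\lambda$.

By finite range, (3) holds for deep $\lambda$, with $\nu$ regular and with some functions $c_{\gamma,\nu}$.

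*Step 1: these functions are polynomials for deep $\lambda$.* Let $(S_ic)(\lambda)=c(\lambda-\epsilon_i)$. For $n\in\mathcal N$ with $n>C$, put $\delta_n=(1-\rho^n)^{-1}\partial_n$. Since $\delta_nH_\nu=0$ for $|\nu|\le C$, (5) gives
$$\delta_nH_{(\lambda,\nu)}=\sum_{i=1}^lH_{(\lambda-n\epsilon_i,\nu)}.$$
The iterated commutator of $D$ with $\delta_{n_0},\dots,\delta_{n_s}$ vanishes, because $D$ has spin at most $s$. For deep $\lambda$, this says
$$\sum_{i_0,\dots,i_s}\ \sum_{\gamma,\nu}\Big(\prod_{j=0}^s(S_{i_j}^{n_j}-1)\,c_{\gamma,\nu}\Big)(\lambda)\;H_{(\lambda+\gamma-\sum_jn_j\epsilon_{i_j},\ \nu)}=0.$$

For $j=0,\dots,s$, choose a pair of distinct primes in $\mathcal N$, both larger than $2C$ plus the sum of all primes chosen earlier. Let $n_j$ be either member of the $j$-th pair. Then all labels in the sum are distinct, so every coefficient vanishes for deep $\lambda$.

The Laurent polynomials in the $S_i$ that kill $c_{\gamma,\nu}$ for deep $\lambda$ form an ideal. For coprime $n,n'$, the elements $S^n-1$ and $S^{n'}-1$ generate the ideal $(S-1)$. So our ideal contains every product $\prod_{j=0}^s(S_{i_j}-1)$.

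Newton interpolation in the coordinates $\lambda_1-\lambda_2,\dots,\lambda_l$ now shows that $c_{\gamma,\nu}$ agrees, for deep $\lambda$, with a polynomial of degree at most $s$.

*Step 2: the polynomial formula holds for all $\lambda$.* Let $\mathcal D_l$ be the operator built from these polynomials as in §5.1, and put $E=DH-\mathcal D_lH$. The coefficient of $u^\lambda$ in $E$ vanishes for deep $\lambda$. This property is preserved by the $\partial_n$ and by multiplication by polynomials in $u$.

Choose a nonzero homogeneous polynomial $\pi(u)$ that clears denominators, so that $Y=\pi E/H$ lies in $\Lambda_\rho[[u]]$. The series $Y$ has bounded degree in the $t_n$, because $D$ has finite spin and $\mathcal D_l$ has finite order. It is also homogeneous when each $u_i$ is given weight $-1$.

Suppose $Y\ne0$, and let $t^\alpha$ be a monomial of maximal degree occurring in it. Then $\partial^\alpha Y$ is nonzero and independent of the $t_n$. By homogeneity it is a polynomial in $u$. By (5),
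$$\prod_n\big(\partial_n-(1-\rho^n)p_n(u)\big)^{\alpha_n}(\pi E)=(\partial^\alpha Y)\,H .$$
The deep coefficients of the left side vanish. Those of the right side are nontrivial combinations of distinct basis elements. This is a contradiction.

Hence $E=0$, and (3) holds for all $\lambda\in\mathbb Z^l$ with the constant $\max(C,s)$. This completes the proof of Theorem 3. ∎

## 7. Proof of Corollary 4

**Parts 1 and 2.** The operators have finite spin, so by Theorem 3 it suffices to rule out a shift formula. In both cases $D$ is the coefficient of $z^{-m-k}$ in
$$:\Big(\sum_{n\in\mathcal N}\big(a_nnt_nz^{n-1}+\partial_nz^{-n-1}\big)\Big)^k:$$
plus finitely many homogeneous operators of spin less than $k$. Here $a_n=1-\rho^n$ in part 1, and $a_n=1$ in part 2.

Suppose (10) holds. Enlarge $C$ so that it exceeds the absolute weight of every homogeneous component of $D$. Then each monomial of $D$ that contains a high variable also contains a derivative.

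The series $G_1(u)$ is obtained from $D$ by substituting $\partial_n\mapsto(1-\rho^n)u^n$. It therefore has degree at most $k-1$ in the high variables. For distinct $n_1,\dots,n_{k-1}\in\mathcal N$ larger than $C$, its coefficient of $t_{n_1}\cdots t_{n_{k-1}}$ is
$$k!\,(1-\rho^N)\,u^N\prod_ia_{n_i}n_i,\qquad N=m+\sum_in_i .$$

On the other hand, $\mathcal D_1$ has order at most $k-1$ by Lemma 6. As in (11), the part of $G_1$ of degree $k-1$ in the high variables is $\eta(u)^{k-1}$ times a factor free of high variables. Put $y_i=\rho^{n_i}$. Comparing coefficients shows that
$$(1-\rho^my_1\cdots y_{k-1})\prod_i\frac{a_{n_i}}{1-y_i}$$
does not depend on the $n_i$.

Since $\rho\ne0,\pm1$, each $y_i$ can take at least two values while the others stay fixed. In part 1 the expression is $1-\rho^my_1\cdots y_{k-1}$, which is not constant.

In part 2 we have $k\ge3$, so we can arrange $c=\rho^my_2\cdots y_{k-1}\ne1$. Then $(1-cy_1)/(1-y_1)$ is injective in $y_1$, so again the expression is not constant. In both cases we have a contradiction.

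**Part 3.** A diagonal operator has range $0$. So §6.2 gives $\mathcal D_l\in\mathbb C[\theta_1,\dots,\theta_l]$, with order bounded by some $K$ independent of $l$. Its symbol is therefore a polynomial over $\mathbb C$ in the $M_{0,k}$.

By Lemma 8, the symbol is $cM_{0,1}^K$ for a constant $c$. Then $D-cL_0^K$ is diagonal, has finite spin, and lies in $\mathcal S^{K-1}$. Induction on $K$ finishes the proof. ∎
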